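\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\renewcommand{\O}{\Omega}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Regional Sobolev minimizers on nonsmooth sets]{Minimizers of the regional fractional Sobolev constant on nonsmooth sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the critical Sobolev constant of the regional fractional Laplacian is achieved on a bounded open set with merely continuous boundary, as soon as $2s-1>0$ is below a threshold determined by the isoperimetric ratio of the set. This threshold is optimal up to a dimensional constant, and the minimizer is unique for $s$ close to $1/2$. For every $s\in(1/2,1)$ and $N\ge4s$, the constant is achieved on all convex polytopes of $\R^N$, but not on all bounded convex sets.
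\end{abstract}
\maketitle

\section{introduction and main results}

Let $N\ge2$, $s\in(1/2,1)$ and let $\O\subset\R^N$ be a bounded open set. We ask whether the infimum
\begin{equation}\label{S}
S_{N,s}(\O)=\inf_{\substack{u\in H^s_0(\O)\\u\ne0}}\frac{Q_{N,s,\O}(u)}{\|u\|^2_{L^{2^*_s}(\O)}},\qquad
Q_{N,s,\O}(u)=\frac{c_{N,s}}2\int_\O\int_\O\frac{(u(x)-u(y))^2}{|x-y|^{N+2s}}\,dxdy,
\end{equation}
is achieved. Here $2^*_s=\frac{2N}{N-2s}$, $c_{N,s}$ is the normalizing constant of $(-\Delta)^s$, and $H^s_0(\O)$ is the closure of $C_c^\infty(\O)$ in $H^s(\O)$. A suitable multiple of a nonnegative minimizer solves
\[
(-\Delta)^s_\O u=u^{2^*_s-1}\quad\text{in }\O,\qquad u=0\quad\text{on }\partial\O,
\]
where the \emph{regional fractional Laplacian} $(-\Delta)^s_\O$ is the operator associated with $Q_{N,s,\O}$.

If the double integral is taken over $\R^N\times\R^N$, Lieb's classification \cite{Lieb} shows that no bounded set carries a minimizer. Frank, Jin and Xiong \cite{FJX} discovered that \eqref{S} behaves differently. They proved that it is achieved if $\O$ is of class $C^1$ and
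\begin{equation}\label{half}
S_{N,s}(\O)<S_{N,s}(\R^N_+).
\end{equation}
They also verified \eqref{half} when $N\ge4s$ and $\O$ is an open subset of $\R^N_+$, possibly unbounded, which contains a half-ball centered on $\partial\R^N_+$ and is such that $\R^N_+\setminus\O$ has nonempty interior \cite[Theorems 1--3]{FJX}. For $N\ge4$, Frank, Jin and Wang \cite{FJW} allowed the flat part of the boundary to be slightly curved. Fall and Temgoua \cite[Theorem 1.1]{FT} showed that every bounded $C^1$ open set satisfies \eqref{half}, and hence has a minimizer, for $s$ in some unspecified interval $(1/2,s_0(\O))$.

We remove the smoothness assumption from this last theorem and find the optimal size of the interval. We say that $\O$ has \emph{continuous boundary} if near each boundary point it coincides, after a rotation, with the open epigraph of a continuous function. With $\delta_\O(x)=\dist(x,\partial\O)$, put
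\[
M(\O)=\sup_{t>0}\frac{|\{x\in\O:\delta_\O(x)<t\}|}{t},\qquad I(\O)=\frac{M(\O)}{|\O|^{(N-1)/N}}.
\]
If $\O$ is convex, then $M(\O)$ is the area of $\partial\O$ and $I(\O)$ is the usual isoperimetric ratio. Moreover $I(\O)$ is finite for Lipschitz sets, and for cusps such as $\{|x'|^\alpha<x_N<1\}$ with $0<\alpha<1$. Finally, let
\[
\ell_N(s)=1\quad\text{if }N\ge3,\qquad \ell_2(s)=\log\frac1{2s-1}.
\]

\begin{thm}\label{T1}
For every $N\ge2$ there is $a_N>0$ with the following property. Let $\O\subset\R^N$ be a bounded open set with continuous boundary and $I(\O)<\infty$. If $s\in(1/2,1)$ and
\begin{equation}\label{window}
(2s-1)\,I(\O)^{2N}\le a_N\,\ell_N(s),
\end{equation}
then normalized minimizing sequences for $S_{N,s}(\O)$ are relatively compact in $H^s_0(\O)$, and $S_{N,s}(\O)$ is achieved. Moreover, there is $s_1(\O)>1/2$ such that for $s\in(1/2,s_1(\O))$ the minimizer is unique up to a constant factor.
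\end{thm}

At a corner or a cusp, compactness can be lost below the level $S_{N,s}(\R^N_+)$. The heart of the proof is therefore a lower bound, of the exact order as $s\searrow1/2$, for the Sobolev constant of an arbitrary epigraph. Our second result shows that neither the exponent $2N$ nor the logarithm in \eqref{window} can be improved, and that the assumption on the boundary cannot be dropped.

\begin{thm}\label{T2}
Let $N\ge2$.
\begin{itemize}
\item[(i)] There are $A_N>0$ and $s_N>1/2$ such that for every $s\in(1/2,s_N)$ there is a bounded Lipschitz domain $\O\subset\R^N$, convex if $N\ge3$, for which
\[
(2s-1)\,I(\O)^{2N}\le A_N\,\ell_N(s)
\]
and $S_{N,s}(\O)$ is not achieved.
\item[(ii)] There is a bounded open set $\O\subset\R^N$ with $I(\O)<\infty$ such that $S_{N,s}(\O)$ is not achieved for any $s\in(1/2,1)$.
\end{itemize}
\end{thm}

The domains in (i) are locally Lipschitz epigraphs, and they satisfy \eqref{half}. Thus \eqref{half} does not imply existence on Lipschitz sets. This matters for \cite[Theorem 3.1]{FT}, where existence for $s$ near $1/2$ is stated for Lipschitz sets and deduced from \eqref{half}. That statement is nevertheless true, see Remark \ref{bilip}.

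Our last result concerns convex sets and does not require $s$ to be close to $1/2$. It covers all $s\in(1/2,1)$ when $N\ge4$.

\begin{thm}\label{T3}
Let $s\in(1/2,1)$ and $N\ge4s$.
\begin{itemize}
\item[(i)] $S_{N,s}(\O)$ is achieved for every bounded open convex polytope $\O\subset\R^N$.
\item[(ii)] There is a bounded open convex set $\O\subset\R^N$, locally polyhedral away from one boundary point, for which $S_{N,s}(\O)$ is not achieved.
\end{itemize}
\end{thm}

We do not settle the analogue of Theorem \ref{T3} for $N<4s$, and we do not determine the best value of $a_N$.

Section \ref{sec:pre} collects the general tools. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{sec:ex}, \ref{sec:non} and \ref{sec:conv} respectively. The appendix contains a one-dimensional estimate.

\section{preliminary}\label{sec:pre}

We write $q=2^*_s$, $\e=2s-1$, $S=S_{N,s}$ and $Q_G=Q_{N,s,G}$, and we denote by $\cE_G$ the bilinear form of $Q_G$. Functions are extended by zero, $\|\cdot\|_p$ is the norm of $L^p(\R^N)$, and $B_r$ is the ball of radius $r$ centered at $0$. The epigraph $\{(x',x_N):x_N>\phi(x')\}$ is denoted by $\Gamma_\phi$.

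For any nonempty open set $\O$, bounded or not, $S(\O)$ is the infimum of $Q_\O(u)/\|u\|_q^2$ over $C^{0,1}_c(\O)\setminus\{0\}$. It is invariant under similarities. By Dyda and Frank \cite[Theorem 1.1]{DF},
\begin{equation}\label{DF}
\inf_\O S(\O)>0.
\end{equation}
Hence the completion $H(\O)$ of $C_c^{0,1}(\O)$ in the norm $Q_\O^{1/2}$ is a subspace of $L^q(\O)$. It equals $H^s_0(\O)$ if $\O$ is bounded. It is stable under truncation and under multiplication by compactly supported Lipschitz functions. Minimizers are sought in $H(\O)$. They have constant sign, because $Q_\O(|u|)<Q_\O(u)$ when $u$ changes sign. If $\O\neq\R^N$ is convex, the Hardy inequality of Loss and Sloane \cite{LS} gives
\begin{equation}\label{hardy}
\int_\O u^2\delta_\O^{-2s}\,dx\le C(N,s)Q_\O(u),\quad\text{and so}\quad Q_{\R^N}(u)\le C(N,s)Q_\O(u),\qquad u\in H(\O).
\end{equation}

We shall often change the underlying set. If $G\subset G'$ and $u=0$ outside $G$, then
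\begin{equation}\label{change}
Q_{G'}(u)=Q_G(u)+c_{N,s}\int_Gu(x)^2\int_{G'\setminus G}\frac{dy}{|x-y|^{N+2s}}\,dx.
\end{equation}
The last term is at most $Cd^{-2s}\|u\|_2^2$ if the support of $u$ is at distance at least $d$ from $G'\setminus G$. If $\Phi$ is an $L$-bi-Lipschitz map between open sets $G$ and $G'$, a change of variables gives
\begin{equation}\label{bl}
Q_{G'}(u\circ\Phi^{-1})\le L^{3N+2s}Q_G(u),\qquad L^{-4N}S(G)\le S(G')\le L^{4N}S(G).
\end{equation}
We write $\O_j\to\O$ if the characteristic functions converge a.e.\ and each compact subset of $\O$ lies in $\O_j$ for large $j$. In that case, by dominated convergence,
\begin{equation}\label{usc}
Q_{\O_j}(u)\to Q_\O(u)\quad\text{for }u\in C_c^{0,1}(\O),\qquad \limsup_j S(\O_j)\le S(\O).
\end{equation}

As in \cite{FJX,FT}, we localize with the IMS formula. Let $(\chi_i)$ be a locally finite family of Lipschitz functions with $\sum\chi_i^2=1$ in $\O$, and set
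\[
V(x)=\frac{c_{N,s}}2\int_\O\frac{\sum_i(\chi_i(x)-\chi_i(y))^2}{|x-y|^{N+2s}}\,dy.
\]
We have $\sum_i((\chi_iu)(x)-(\chi_iu)(y))^2=(u(x)-u(y))^2+u(x)u(y)\sum_i(\chi_i(x)-\chi_i(y))^2$. This identity and the triangle inequality in $L^{q/2}$ give
\begin{equation}\label{ims}
\sum_iQ_\O(\chi_iu)\le Q_\O(u)+\int_\O Vu^2\,dx,\qquad \sum_i\|\chi_iu\|_q^2\ge\|u\|_q^2.
\end{equation}
One useful choice is the \emph{logarithmic pair} with radii $0<a<b$, where $T=\log(b/a)\ge1$:
\[
\chi_1=\cos\vartheta,\qquad\chi_2=\sin\vartheta,\qquad \vartheta(x)=\frac\pi2\min\Big\{1,\frac{(\log(|x|/a))_+}{T}\Big\}.
\]
Here $T^2V(x)$ is bounded by a constant times $a^{-2s}$ for $|x|\le a/2$, times $|x|^{-2s}$ for $a/2\le|x|\le2b$, and times $b^N|x|^{-N-2s}$ for $|x|\ge2b$. The middle bound comes from $\int_{\R^N}\log^2(|x|/|y|)|x-y|^{-N-2s}dy=C|x|^{-2s}$. Consequently
\begin{equation}\label{log}
\int_\O Vu^2\,dx\le\|V\|_{N/2s}\|u\|_q^2\le C(N,s)\,T^{-1}\|u\|_q^2.
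\end{equation}

The next lemma is the classical truncation argument, see \cite{BCLS}.

\begin{lemma}\label{FK}
If $\mu\|u\|_2^2\le|\{u\ne0\}|^{2s/N}Q_\O(u)$ for all $u\in C_c^{0,1}(\O)$, then $S(\O)\ge2^{-q-2}\mu$.
\end{lemma}

\begin{proof}
Let $0\le u\in C_c^{0,1}(\O)$. For $j\in\Z$ put $u_j=\min\{(u-2^j)_+,2^j\}$ and $m_j=|\{u>2^j\}|$, and let $X=\sum_j2^{jq}m_j$. Then $\sum_jQ_\O(u_j)\le Q_\O(u)$ and $\|u\|_q^q\le2^qX$. Since $q-2=2sq/N$, the hypothesis applied to $u_j$ gives
\[
\mu2^{jq}m_{j+1}\le(2^{jq}m_j)^{2s/N}Q_\O(u_j)\le X^{2s/N}Q_\O(u_j).
\]
Summing over $j$, we obtain $\mu2^{-q}X^{2/q}\le Q_\O(u)$.
\end{proof}

We close the section with the missing mass argument, compare \cite{FJX,FT}.

\begin{lemma}\label{cpt}
Let $(u_k)$ be a minimizing sequence for $S(\O)$ with $\|u_k\|_q=1$.
\begin{itemize}
\item[(i)] If $u_k\rightharpoonup u\ne0$ in $H(\O)$, then the convergence is strong and $u$ is a minimizer.
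\item[(ii)] Suppose that $\overline\O$ is covered by finitely many open balls, in each of which $\O$ agrees with an open set $K_i$. Let $\sigma=\min_iS(K_i)$. Then
\begin{equation}\label{loc}
\sigma\|u\|_q^2\le Q_\O(u)+C_\O\|u\|_2^2\qquad\text{for }u\in H(\O),
\end{equation}
and $C_\O$ can be taken independent of $s\in(1/2,5/8]$. If $S(\O)<\sigma$, then $(u_k)$ is relatively compact in $H(\O)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By local compactness we may assume that $u_k\to u$ a.e. Let $t=\|u\|_q^q\in(0,1]$. The Br\'ezis--Lieb lemma \cite{BL} gives $\|u_k-u\|_q^q\to1-t$. Hence
\[
S(\O)=Q_\O(u)+\lim_kQ_\O(u_k-u)\ge S(\O)\big(t^{2/q}+(1-t)^{2/q}\big).
\]
This forces $t=1$, and then $Q_\O(u_k-u)\to0$.

(ii) Take smooth functions $\chi_i$ compactly supported in the balls, with $\sum\chi_i^2=1$ on $\overline\O$. By \eqref{change}, $\sigma\|\chi_iu\|_q^2\le Q_{K_i}(\chi_iu)\le Q_\O(\chi_iu)+C_\O\|\chi_iu\|_2^2$. Since $V$ is bounded, \eqref{ims} gives \eqref{loc}. If a subsequence of $(u_k)$ tends weakly to zero, then it tends to zero in $L^2_{loc}(\O)$. Being bounded in $L^q$, it also tends to zero in $L^2(\O)$, and \eqref{loc} yields $\sigma\le S(\O)$. So if $S(\O)<\sigma$, part (i) applies to every weakly convergent subsequence.
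\end{proof}

\section{Existence and uniqueness of minimizers for $s$ close to $1/2$}\label{sec:ex}

In this section $0<\e\le1/4$, and $c,C$ denote positive constants depending only on $N$. In particular $c\le c_{N,s}\le C$ and $q\le C$. We put $\ell=\ell_N(s)\ge1$ and
\begin{equation}\label{n}
n=\big\lceil(\ell/\e)^{1/2}\big\rceil\ge2,\qquad\Lambda=\e\,n^{2s/N}.
\end{equation}
Note that $n^\e\le C$, and that $c\ell\le\log n\le C\ell$ if $N=2$. Theorem \ref{T1} rests on the following estimate.

\begin{prop}\label{key}
Let $K\subset\R^N$ be a nonempty open set with $K+te_N\subset K$ for all $t\ge0$. Then $S(K)\ge c\Lambda$.
\end{prop}

The proof needs two lemmas. An \emph{$r$-cube} is a cube of the grid $r\Z^N$. We call it \emph{light} for $u$ if $u$ vanishes on at least half of it. The first lemma exploits the boundary condition. It uses the reduction to lines from \cite{LS,DF}.

\begin{lemma}\label{light}
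Let $\O$ be open, $u\in C_c^{0,1}(\O)$ and $r>0$. If $F$ is the union of the light $r$-cubes, then
\[
\int_Fu^2\,dx\le C\e^{-1}r^{2s}Q_\O(u).
\]
\end{lemma}

\begin{proof}
For $e\in\mathbb S^{N-1}$ and $z\in e^\perp$, let $J_{z,e}=\{t:z+te\in\O\}$. In polar coordinates,
\[
Q_\O(u)=\frac{c_{N,s}}4\int_{\mathbb S^{N-1}}\int_{e^\perp}\int_{J_{z,e}}\int_{J_{z,e}}\frac{(u(z+te)-u(z+t'e))^2}{|t-t'|^{1+2s}}\,dt\,dt'\,dz\,de.
\]
Applying Lemma \ref{1d} on each line, we get
\[
\int_{\mathbb S^{N-1}}\|u(\cdot+he)-u\|_2^2\,de\le C\e^{-1}h^{2s}Q_\O(u)\qquad\text{for }h>0.
\]
A light cube $D$ satisfies $\int_Du^2\le2r^{-N}\int_D\int_D(u(x)-u(y))^2$. Therefore
\[
\int_Fu^2\,dx\le2r^{-N}\int_{|z|\le\sqrt Nr}\|u(\cdot+z)-u\|_2^2\,dz\le C\e^{-1}r^{2s}Q_\O(u).\qedhere
\]
\end{proof}

The second lemma involves no boundary condition. It produces the logarithm in the plane, which is akin to the one found for thin films at $s=1/2$ in \cite{BPS}.

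\begin{lemma}\label{box}
Let $P$ be a rectangular box made of $r$-cubes, with at most $n$ cubes along each edge. Let $G\subset P$ be a measurable set that fills at least half of each of these cubes. If $u\in L^2(G)$ vanishes on at least half of $G$, then
\[
\int_Gu^2\,dx\le C\e^{-1}r^{2s}Q_G(u).
\]
\end{lemma}

\begin{proof}
By scaling we take $r=1$. Index the cubes by a lattice box $\mathcal I\subset\Z^N$, and let $G_i$ be the part of $G$ in the $i$-th cube. For $i,j\in\mathcal I$ and $h\in\Z^N$, put
\[
d(i,j)^2=\frac1{|G_i||G_j|}\int_{G_i}\int_{G_j}(u(x)-u(y))^2\,dxdy,\qquad \omega(h)^2=\sum_{i,\,i+h\in\mathcal I}d(i,i+h)^2.
\]
Since $1/2\le|G_i|\le1$, we have
\begin{equation}\label{om}
\sum_h(1+|h|)^{-N-2s}\omega(h)^2\le CQ_G(u).
\end{equation}
The set $\mathcal I-\mathcal I$ has at most $2^N\#\mathcal I$ elements, so
\[
\int_Gu^2\,dx\le\frac2{|G|}\int_G\int_G(u(x)-u(y))^2\,dxdy\le\frac4{\#\mathcal I}\sum_h\omega(h)^2\le2^{N+2}\max_h\omega(h)^2.
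\]
By Minkowski's inequality, $d$ satisfies the triangle inequality. Hence $\omega(h+h')\le\omega(h)+\omega(h')$ whenever $h_\nu h'_\nu\ge0$ for all $\nu$, because then $i+h\in\mathcal I$ as soon as $i$ and $i+h+h'$ belong to $\mathcal I$. Also $\omega(-h)=\omega(h)$, and $\omega(0)$ is controlled by \eqref{om}. It is thus enough to prove that $\omega(le_\nu)^2\le C\e^{-1}Q_G(u)$ for $1\le l\le n$ and $1\le\nu\le N$.

If $N\ge3$, this follows from $\omega(le_\nu)\le n\,\omega(e_\nu)$ and $n^2\le C/\e$. If $N=2$, division of $l$ by $j$ with remainder gives $\omega(le_\nu)\le\frac nj\omega(je_\nu)+j\,\omega(e_\nu)$. We square, divide by $j$, and sum over $1\le j\le\sqrt n$. Since $N+2s=3+\e$, \eqref{om} yields
\[
\frac{\log n}2\,\omega(le_\nu)^2\le2n^2\sum_{j\le\sqrt n}j^{-3}\omega(je_\nu)^2+2n\,\omega(e_\nu)^2\le Cn^{2+\e}Q_G(u).
\]
Finally, $n^{2+\e}/\log n\le C/\e$ by the choice of $n$.
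\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $0\ne u\in C_c^{0,1}(K)$, let $m=|\{u\ne0\}|$, and define $r$ by $nr^N=4m$. Consider a vertical column of $r$-cubes which are not all light, and its lowest cube that is not light. The set $K$ fills at least half of this cube, and hence at least half of each cube above it. Starting from this cube, cut the column into boxes $P$ of $n$ cubes each. Then $|K\cap P|\ge2m$, so Lemma \ref{box} applies to $G=K\cap P$.

The boxes obtained from all such columns are disjoint and cover the cubes that are not light. Together with Lemma \ref{light}, this gives
\[
\|u\|_2^2\le C\e^{-1}r^{2s}Q_K(u)\le C\Lambda^{-1}m^{2s/N}Q_K(u).
\]
We conclude by Lemma \ref{FK}.
\end{proof}

We also need a quantitative form of the limit $S_{N,s}(\O)\to0$ from \cite[Proposition 3.2]{FT}.

\begin{lemma}\label{upper}
Let $\O$ be a bounded open set with $M(\O)<\infty$, and let $\rho>0$. The function $v_\rho=\big(\min\{1,(\delta_\O/\rho)^\e\}-\frac12\big)_+\in C_c^{0,1}(\O)$ satisfies $Q_\O(v_\rho)\le C\e\rho^{-\e}M(\O)$. Moreover,
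\[
S(\O)\le C\e I(\O)^{2s}.
\]
\end{lemma}

\begin{proof}
Write $\delta=\delta_\O$. By symmetry it suffices to integrate over pairs with $\delta(x)\le\delta(y)$ and $\delta(x)<\rho$. For these, $0\le v_\rho(y)-v_\rho(x)\le\rho^{-\e}\big((\delta(x)+|x-y|)^\e-\delta(x)^\e\big)$. Substituting $y=x+\delta(x)z$, we get
\[
Q_\O(v_\rho)\le C\rho^{-2\e}\int_{\{\delta<\rho\}}\delta^{\e-1}\,dx\int_{\R^N}\frac{((1+|z|)^\e-1)^2}{|z|^{N+2s}}\,dz.
\]
The second integral is at most $C\e^2$, because $(1+t)^\e-1\le\e(1+t)^{1/4}\log(1+t)$. The first one equals
\[
\rho^{\e-1}|\{\delta<\rho\}|+(1-\e)\int_0^\rho t^{\e-2}|\{\delta<t\}|\,dt\le\e^{-1}\rho^\e M(\O).
\]
This proves the first claim. For $\rho=|\O|/(2M(\O))$ we have $v_\rho=1/2$ on at least half of $\O$. Therefore $S(\O)\le C\e M(\O)^{1+\e}|\O|^{-\e-2/q}=C\e I(\O)^{2s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $\delta_\O\le(|\O|/|B_1|)^{1/N}$, we have $I(\O)\ge|B_1|^{1/N}$. So for small $a_N$, condition \eqref{window} forces $\e\le1/4$. It also gives $I(\O)^{2N}\le a_Nn^2$, whence $S(\O)\le Ca_N^{1/(2N)}\Lambda$ by Lemma \ref{upper}. Now cover $\overline\O$ by finitely many balls, in each of which $\O$ agrees with $\R^N$ or with a rotated epigraph. By Proposition \ref{key}, the number $\sigma$ in Lemma \ref{cpt}(ii) is at least $c\Lambda$. Thus $S(\O)<\sigma$ if $a_N$ is small enough, and compactness follows.

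To prove uniqueness, suppose that $u\ne v$ are nonnegative minimizers with $\|u\|_q=\|v\|_q=1$. Then $u-v$ changes sign. Exchanging $u$ and $v$ if necessary, we may assume that $w=(u-v)_+\ne0$ vanishes on at least half of $\O$. Consequently
\[
Q_\O(w)\ge c\,|\O|\,(\operatorname{diam}\O)^{-N-2s}\|w\|_2^2.
\]
Hence \eqref{loc} gives $\Lambda\|w\|_q^2\le C'_\O Q_\O(w)$, with $C'_\O$ independent of $s$. On the other hand, the Euler--Lagrange equations and H\"older's inequality give
\begin{align*}
Q_\O(w)\le\cE_\O(u-v,w)&=S(\O)\int_\O(u^{q-1}-v^{q-1})w\,dx\\
&\le(q-1)S(\O)\int_\O u^{q-2}w^2\,dx\le(q-1)S(\O)\|w\|_q^2.
\end{align*}
By Lemma \ref{upper}, it follows that $n^{2s/N}\le CC'_\O I(\O)^{2s}$. This is impossible for $s$ close to $1/2$, since $n\to\infty$.
\end{proof}

\begin{remark}\label{bilip}
Suppose only that each boundary point has a neighborhood $O$ and an $L$-bi-Lipschitz map $\Phi:O\to\R^N$ with $\Phi(O\cap\O)=\Phi(O)\cap\Gamma_\phi$ for a continuous $\phi$. By \eqref{bl}, inequality \eqref{loc} then holds with $\sigma=cL^{-4N}\Lambda$. So Theorem \ref{T1} remains true, with $a_N$ depending also on $L$. This covers sets which are Lipschitz in the weak sense of \cite{FT}.
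\end{remark}

\section{Nonexistence of minimizers}\label{sec:non}

Our Lipschitz examples come from the next proposition, which is valid for all $s\in(1/2,1)$. The idea is to change a conical point of the boundary slowly, through infinitely many scales.

\begin{prop}\label{glue}
Let $\psi_0,\psi_1$ be Lipschitz functions on $\R^{N-1}$, positively homogeneous of degree one, such that $\psi_0-\psi_1$ has a constant strict sign off the origin. Let $\O_0$ be a bounded Lipschitz domain which agrees with $\Gamma_{\psi_0}$ near $0$, and assume that
\[
S(\Gamma_{\psi_1})<S(\O_0).
\]
Then the graph of $\psi_0$ can be modified in an arbitrarily small ball around $0$, keeping its Lipschitz constant at most $\max_i\Lip\psi_i$, so that the resulting domain $\O$ satisfies $S(\O)<S(\O_0)$ and has no minimizer. If $\O_0$ and $\psi_1$ are convex and $\psi_1\le\psi_0$, then $\O$ is a convex subset of $\O_0$. If $\psi_0,\psi_1$ are piecewise linear, the new graph is locally polyhedral away from one point.
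\end{prop}

For $\gamma>0$, let $S^\gamma(\O)$ be the infimum of $(Q_\O(u)-\gamma\|u\|_2^2)/\|u\|_q^2$ over $C_c^{0,1}(\O)\setminus\{0\}$. We first examine a single modification.

\begin{lemma}\label{one}
Let $\Gamma$ be an open cone with vertex $0$. Let $\O$ be a bounded open set which agrees with $\Gamma$ in $B_\rho$, and let $K$ be an open set which agrees with $\Gamma$ outside $B_R$. For $r<\rho/R$ put $\O^r=(\O\setminus B_\rho)\cup(rK\cap B_\rho)$. If $S^\gamma(\O)>0$, then
\[
\liminf_{r\to0}S^\gamma(\O^r)\ge\min\{S^\gamma(\O),S(K)\}.
\]
\end{lemma}

\begin{proof}
Let $b<\rho/2$ be small, let $\chi_1,\chi_2$ be the logarithmic pair with radii $b^2$ and $b$, and assume $rR<b^2/2$. Take $u\in C_c^{0,1}(\O^r)$ with $\|u\|_q=1$. Then $\chi_1u\in C_c^{0,1}(rK)$, $\chi_2u\in C_c^{0,1}(\O)$ and $\|\chi_1u\|_2^2\le Cb^{2s}$. Moreover $rK\setminus\O^r$ lies outside $B_\rho$, and $\O\setminus\O^r\subset B_{rR}$. So \eqref{change} gives
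\begin{align*}
Q_{\O^r}(\chi_1u)-\gamma\|\chi_1u\|_2^2&\ge S(K)\|\chi_1u\|_q^2-Cb^{2s},\\
Q_{\O^r}(\chi_2u)-\gamma\|\chi_2u\|_2^2&\ge S^\gamma(\O)\|\chi_2u\|_q^2-Cr^Nb^{-2(N+2s)},
\end{align*}
with $C$ independent of $u$, $r$ and $b$. We add these inequalities and use \eqref{ims} and \eqref{log}. The claim follows by letting $r\to0$ and then $b\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{glue}]
Fix $\lambda$ with $S(\Gamma_{\psi_1})<\lambda<S(\O_0)$. By H\"older's inequality there is $\gamma>0$ with $S^\gamma(\O_0)>\lambda$. Put $\psi_\tau=(1-\tau)\psi_0+\tau\psi_1$ and $f(\tau)=S(\Gamma_{\psi_\tau})$. The shear $x\mapsto x+g(x')e_N$ is $(1+\Lip g)$-bi-Lipschitz, so $f$ is continuous by \eqref{bl}. Dilating $\O_0$ and using \eqref{usc}, we see that $f(0)\ge S(\O_0)>\lambda$. Let $\tau_*\in(0,1)$ be the first point at which $f=\lambda$.

For $\tau<\tau'$ define
\[
g_{\tau,\tau'}=\max\{\psi_\tau,\psi_{\tau'}+1\}\ \text{ if }\psi_1\le\psi_0,\qquad g_{\tau,\tau'}=\min\{\psi_\tau,\psi_{\tau'}-1\}\ \text{ if }\psi_1\ge\psi_0.
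\]
This function equals $\psi_\tau$ outside a bounded set and $\psi_{\tau'}\pm1$ near $0$. Also $\Lip(g_{\tau,\tau'}-\psi_\tau)\le(\tau'-\tau)L$, where $L=\Lip(\psi_1-\psi_0)$. So its epigraph has Sobolev constant at least $(1+(\tau'-\tau)L)^{-4N}f(\tau)$. Since $f$ is continuous and $f>\lambda$ on $[0,\tau_*)$, we can choose $0=\tau_0<\tau_1<\dots$ tending to $\tau_*$ such that the epigraph $K_j$ of $g_{\tau_j,\tau_{j+1}}$ satisfies $S(K_j)>\lambda$ for every $j$.

We now construct domains $\O_j$ and points $z_j\in\R e_N$, starting from $\O_0$ and $z_0=0$, such that $S^\gamma(\O_j)>\lambda$ and $\O_j$ agrees with $z_j+\Gamma_{\psi_{\tau_j}}$ near $z_j$. Given $\O_j$, \eqref{usc} provides $u_j\in C_c^{0,1}(\O_j)$ with $\|u_j\|_q=1$ and $Q_{\O_j}(u_j)<f(\tau_j)+2^{-j}$. Choose an open ball $D_j$ centered at $z_j$, of radius less than $2^{-j}$, such that:
\begin{itemize}
\item $\O_j$ agrees with $z_j+\Gamma_{\psi_{\tau_j}}$ in $D_j$, and $\overline{D_j}\subset D_{j-1}$ if $j\ge1$;
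\item $\overline{D_j}$ misses the support of $u_j$, and no modification of $\O_j$ inside $D_j$ changes the energy of $u_j$ by more than $2^{-j}$.
\end{itemize}
The last requirement can be met by \eqref{change}. Let $\O_{j+1}$ be equal to $\O_j$ outside $D_j$ and to $z_j+r_jK_j$ in $D_j$. If $r_j$ is small, then $z_{j+1}=z_j\pm r_je_N$ lies in $D_j$, and $S^\gamma(\O_{j+1})>\lambda$ by Lemma \ref{one}.

The functions whose graphs bound the $\O_j$ in $D_0$ have Lipschitz constant at most $\max_i\Lip\psi_i$, and they converge uniformly. Their limit defines a Lipschitz domain $\O$ which agrees with $\O_j$ outside $D_j$, and $\O_j\to\O$. By the first part of \eqref{usc} and by density,
\[
Q_\O(u)\ge\lambda\|u\|_q^2+\gamma\|u\|_2^2\qquad\text{for all }u\in H(\O).
\]
On the other hand, $u_j\in C_c^{0,1}(\O)$ and $Q_\O(u_j)\le f(\tau_j)+2^{1-j}\to\lambda$. Hence $S(\O)=\lambda$, and this value is not achieved.

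In the convex case $K_j$ is convex and $\O_{j+1}=\O_j\cap(z_j+r_jK_j)$, so $\O$ is a convex subset of $\O_0$. The last assertion holds because the balls $D_j$ shrink to a point.
\end{proof}

In the next lemma and in the proof of Theorem \ref{T2}(i), we use the conventions of Section \ref{sec:ex}. The lemma shows that Proposition \ref{key} is sharp.

\begin{lemma}\label{cone}
If $\psi_1(x')=\frac n2|x'|_\infty$, then $S(\Gamma_{\psi_1})\le C\Lambda$.
\end{lemma}

\begin{proof}
The convex set $G=\Gamma_{\psi_1}\cap\{x_N<n\}$ lies in $(-2,2)^{N-1}\times(0,n)$, so $|G|+M(G)\le Cn$. Let $v$ be the function of Lemma \ref{upper} for $G$ and $\rho=1/16$. Put $\zeta=(1-2x_N/n)_+$ and $u=\zeta v$. Then $u\ge1/4$ on $\{|x'|_\infty<1/8,\ n/8<x_N<n/4\}$, so $\|u\|_q^2\ge cn^{2/q}$.

Next, $Q_G(u)\le2Q_G(v)+2Q_G(\zeta)$. Here $Q_G(v)\le C\e n$, and
\[
Q_G(\zeta)\le\frac C{n^2}\int_G\int_G|x-y|^{2-N-2s}\,dxdy\le\frac Cn\Big(1+\int_1^nt^{1-N}dt\Big)\le\frac{C\ell}n\le C\e n.
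\]
Finally, by \eqref{change},
\[
Q_{\Gamma_{\psi_1}}(u)-Q_G(u)\le Cn\int_n^\infty(t/n)^{N-1}t^{-N-2s}\,dt\le\frac Cn\le C\e n.
\]
Thus $S(\Gamma_{\psi_1})\le C\e n^{1-2/q}=C\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
We apply Proposition \ref{glue} with $\psi_1$ as in Lemma \ref{cone}. Below, $A$ is a large integer depending only on $N$, and $\e$ is small in terms of $A$. For $0\ne u\in C_c^{0,1}(\O_0)$ we write $m=|\{u\ne0\}|$.

\emph{The case $N\ge3$.} Assume $n\ge A\ge2$. Let $\psi_0(x')=n\max\{A|x_1|,|x_2|,\dots,|x_{N-1}|\}$ and $w=x_N/(An)$. Consider the flattened pyramid
\[
\O_0=\{\psi_0(x')<x_N<An\}=\{0<w<1,\ |x_1|<w,\ |x_i|<Aw\text{ for }2\le i\le N-1\}.
\]
Given $u$, choose $r=2^{-J}$ with $J\in\Z$ and $2m\le A^{N-2}nr^N<2^{N+1}m$. If a $4r$-cube meets $\O_0\cap\{w\le r\}$, then its intersection with $\O_0$ lies in $\{|x_1|<2r\}$, so the cube is light. By Lemma \ref{light},
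\[
\int_{\{w\le r\}}u^2\,dx\le C\e^{-1}r^{2s}Q_{\O_0}(u).
\]

Up to a null set, the rest of $\O_0$ is the union of the layers $\O_0\cap\{2^{-j}<w<2^{1-j}\}$ with $1\le j\le J$. The map $x\mapsto(2^{-j}x'/w,x_N)$ is $C$-bi-Lipschitz on the $j$-th layer, with $C$ independent of $A$, and its Jacobian is at most $1$. Its image is a box with sides $2^{-j}(2,2A,\dots,2A,An)$. We tile this box by boxes with sides $r(1,A,\dots,A,n)$, each of which has volume at least $2m$. Lemma \ref{box} applies to the transplanted function on each tile. Summing and using \eqref{bl}, we obtain the same bound for $\int_{\{w>r\}}u^2$.

Lemma \ref{FK} now gives $S(\O_0)\ge c\e(A^{N-2}n)^{2s/N}\ge cA^{1/N}\Lambda$. By Lemma \ref{cone} we can fix $A$ so that $S(\O_0)>S(\Gamma_{\psi_1})$. Proposition \ref{glue} then yields a convex set $\O\subset\O_0$ without minimizer, with $|\O|\ge|\O_0|/2\ge cn$. By convexity, $M(\O)\le M(\O_0)\le Cn$. Hence $I(\O)^{2N}\le Cn^2\le C\ell/\e$.

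\emph{The case $N=2$.} Let $k=\lceil A\sqrt n\,\rceil$ and consider the comb
\[
\O_0=\big((0,4k)\times(0,1)\big)\cup\bigcup_{i=0}^{k-1}\big((4i,4i+1)\times(0,4k)\big).
\]
There is an absolute constant $c_1>0$ such that $|\O_0\cap(x+B_\rho)|\ge c_1\rho^2$ for $x\in\O_0$ and $\rho\le k$. If $m\le c_1k^2/2$, take $\rho^2=2m/c_1$. Then $u$ vanishes on a subset of $\O_0\cap(x+B_\rho)$ of measure at least $m$, so $Q_{\O_0}(u)\ge cm^{-s}\|u\|_2^2$. If $m>c_1k^2/2$, we use the fact that all $4$-cubes are light. Lemma \ref{light} gives $Q_{\O_0}(u)\ge c\e\|u\|_2^2\ge c\e k^{2s}m^{-s}\|u\|_2^2$.

By Lemma \ref{FK}, $S(\O_0)\ge c\min\{1,A\Lambda\}$. Since $\Lambda\to0$ as $\e\to0$, this exceeds $S(\Gamma_{\psi_1})$ for a fixed large $A$ and all small $\e$. We move the midpoint of the bottom side to the origin and apply Proposition \ref{glue} with $\psi_0=0$. The resulting domain $\O\supset\O_0$ has no minimizer. Its area is at least $k^2$, and it is bounded by a closed curve of length at most $Ck^2$. Covering this curve by discs shows that $M(\O)\le Ck^2$. Hence $I(\O)^4\le Ck^4\le C\ell/\e$.

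In both cases $\O_0$ has a flat face. So $S(\O)<S(\O_0)\le S(\R^N_+)$ by \eqref{usc}, as claimed in the introduction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Let $(G_j)_{j\ge1}$ list the interiors of all nonempty finite unions of closed dyadic cubes, each occurring infinitely often. Choose $0<r_j\le8^{-j}$ with $r_jG_j\subset B_{2^{-j-3}}$ and $r_j^{N-1}M(G_j)\le2^{-j}$, and put
\[
\O=\bigcup_{j\ge1}\big(2^{-j}e_1+r_jG_j\big).
\]
Then $M(\O)\le1$. Fix $s$, and let $\sigma$ be the infimum of $S$ over all bounded open sets. It is positive by \eqref{DF}. Each set $G$ in the list is the limit of $(\O-2^{-j}e_1)/r_j$ along the indices with $G_j=G$. Each bounded open set is in turn a limit of sets in the list. Hence $S(\O)=\sigma$ by \eqref{usc}.

Let $\O'$ be the first piece of $\O$ and $\O''=\O\setminus\O'$. For $u\in H(\O)$,
\[
Q_\O(u)\ge\sigma\big(\|u\|_{L^q(\O')}^2+\|u\|_{L^q(\O'')}^2\big)+c_{N,s}\int_{\O'}\int_{\O''}\frac{(u(x)-u(y))^2}{|x-y|^{N+2s}}\,dxdy.
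\]
Suppose that $Q_\O(u)=\sigma\|u\|_q^2$. Since $q>2$, $u$ must vanish on $\O'$ or on $\O''$, and the double integral must be zero. Therefore $u=0$.
\end{proof}

\section{Convex sets in dimension $N\ge4s$}\label{sec:conv}

In this section $s\in(1/2,1)$ is fixed and $N\ge4s$, so that $N\ge3$. Constants may now depend on $s$ and on the fixed sets and functions under consideration.

Let $U\ge0$ be a minimizer for an open set $K$, with $\|U\|_q=1$. Put $\zeta_R(x)=\min\{1,(2-|x|/R)_+\}$ and
\[
\cR(R)=\frac{c_{N,s}}2\int_K\int_KU(x)U(y)\frac{(\zeta_R(x)-\zeta_R(y))^2}{|x-y|^{N+2s}}\,dxdy.
\]
Testing the Euler--Lagrange equation with $\zeta^2U$ gives
\begin{equation}\label{gs}
Q_K(\zeta U)=S(K)\int_K\zeta^2U^q\,dx+\cR(R)\le S(K)\|\zeta U\|_q^2+\cR(R),\qquad\zeta\in\{\zeta_R,1-\zeta_R\}.
\end{equation}
Following the idea of \cite[Theorem 3]{FJX}, we shall compare $\cR(R)$ with the energy saved by removing a distant part of $K$.

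\subsection{Polytopes}
Our first lemma extends that theorem from half-spaces to arbitrary cones. It requires no pointwise estimate on $U$.

\begin{lemma}\label{strict}
Let $K$ be an open cone with vertex $0$ such that $S(K)$ is achieved. Let $\O\subset K$ be an open set which agrees with $K$ near $0$, and suppose that $K\setminus\O$ has nonempty interior. Then $S(\O)<S(K)$.
\end{lemma}

\begin{proof}
We first improve the integrability of the minimizer $U$. For $t>0$, let $U_t=\min\{U,t\}$ and $F(t)=\int_{\{U>t\}}U^{q-1}dx$. From $S(K)\|U_t\|_q^2\le Q_K(U_t)\le\cE_K(U,U_t)$ we get $\|U_t\|_q^2\le\|U_t\|_q^q+tF(t)$. As $t\to0$ we have $\|U_t\|_q\to0$, so $\|U_t\|_q^2\le2tF(t)$ for small $t$. It follows that
\[
F(t/2)-F(t)\le2t^{-1}\|U_t\|_q^q\le4\|U_t\|_q^{q-2}F(t)=o(F(t)).
\]
Thus, for every $\beta>0$, we have $F(t)=O(t^{-\beta})$ and $|\{U>t\}|\le t^{-q}\|U_t\|_q^q=O(t^{-(1+\beta)q/2})$ as $t\to0$. Since $q/2\le2$, we find that $U\in L^p$ for all $p\in(2,q]$. By H\"older's inequality,
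\begin{equation}\label{fin}
0<\int_KU^2|x|^{-\beta}\,dx<\infty\qquad\text{for }0<\beta<1.
\end{equation}

Next, $\int_{\R^N}(\zeta_1(x)-\zeta_1(y))^2|y|^{-1}|x-y|^{-N-2s}dy\le C(1+|x|)^{-N-2s}$. Using $2U(x)U(y)\le U(x)^2|x|/|y|+U(y)^2|y|/|x|$ and scaling, we deduce that
\[
\cR(R)\le CR^{-2s}\int_KU^2\min\{|x|/R,R/|x|\}\,dx.
\]
We may assume that $\O$ agrees with $K$ in $B_3$, so that $\zeta_RU\in H(R\O)$ for all $R>0$. Since $K\setminus\O$ contains a ball, \eqref{change} and \eqref{gs} give
\[
S(\O)\|\zeta_RU\|_q^2\le Q_{R\O}(\zeta_RU)\le S(K)\|\zeta_RU\|_q^2+\cR(R)-cR^{-2s}\int_{B_R}U^2\,dx.
\]
If $S(\O)\ge S(K)$, then $\int_{B_R}U^2\le C\int U^2\min\{|x|/R,R/|x|\}$ for all $R>0$. We multiply by $R^{-1-\beta}$, integrate over $R\in(0,\infty)$, and divide by the integral in \eqref{fin}. The result is $1/\beta\le2C/(1-\beta^2)$, which is false for small $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
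We claim that $S(K)$ is achieved whenever $K$ is a nonempty intersection of finitely many open half-spaces whose boundaries pass through $0$. We argue by induction on the number of half-spaces. If there are none, then $K=\R^N$ and the claim is Lieb's theorem \cite{Lieb}.

Otherwise, let $Y$ be the intersection of the bounding hyperplanes. For $z\in\overline K\setminus Y$, the tangent cone $T_zK$ is defined by fewer half-spaces, so it has a minimizer. It contains $K-z$ and agrees with it near $0$. The two convex sets are different, since only the first is invariant under translations along $\R z$. There are finitely many such cones, so Lemma \ref{strict} gives
\[
S(K)<\sigma:=\min_{z\in\overline K\setminus Y}S(T_zK).
\]

Let $(u_k)\subset C_c^{0,1}(K)$ be minimizing, with $\|u_k\|_q=1$. By \eqref{hardy} it is bounded in $\dot H^s(\R^N)$. A bounded sequence in $\dot H^s(\R^N)$ which does not tend to zero in $L^q$ has a subsequence with a nonzero weak limit, after suitable translations and dilations \cite{Ge}. So we may assume that $v_k=r_k^{N/q}u_k(x_k+r_k\,\cdot)\rightharpoonup v\ne0$.

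If $\dist(x_k,Y)/r_k$ has a bounded subsequence, we may take $x_k\in Y$. Then $(v_k)$ is minimizing for $K$, and Lemma \ref{cpt}(i) proves the claim.

Suppose instead that $\dist(x_k,Y)/r_k\to\infty$. By compactness of the unit sphere of $Y^\perp$, there is $c>0$ such that in each ball $x+B_{c\dist(x,Y)}$ the set $K$ is empty or agrees with one of the cones $T_zK$. Hence $(K-x_k)/r_k$ agrees with a translate of such a cone in $B_{R_k}$, where $R_k\to\infty$. Fix $a$ with $v\not\equiv0$ in $B_a$, and take the logarithmic pair with radii $a$ and $b$. By \eqref{change}, \eqref{ims} and \eqref{log},
\[
S(K)+\frac C{\log(b/a)}+o(1)\ge\sigma\|\chi_1v_k\|_q^2+S(K)\|\chi_2v_k\|_q^2\ge S(K)+(\sigma-S(K))\|v_k\|^2_{L^q(B_a)}.
\]
Letting $k\to\infty$ and then $b\to\infty$, we reach a contradiction. The claim is proved.

Now let $\O$ be a bounded convex polytope. Near each $z\in\overline\O$ it agrees with $z+T_z\O$. By the claim and Lemma \ref{strict}, $S(\O)<S(T_z\O)$. Lemma \ref{cpt}(ii) completes the proof.
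\end{proof}

\subsection{A convex set without minimizer}
The example is based on a comparison between the slab $\Sigma=\{|x_1|<1\}$ and the half-slab $\Sigma_+=\Sigma\cap\{x_2>0\}$.

\begin{lemma}\label{slab}
We have $S(\Sigma_+)<S(\Sigma)$.
\end{lemma}

\begin{proof}
We first show that $S(\Sigma)$ is achieved. The result of \cite{FJX} recalled after \eqref{half} gives $S(\Sigma)<S(\R^N_+)$. Using two cutoff functions of $x_1$, we obtain as in \eqref{loc} that
\begin{equation}\label{locslab}
S(\R^N_+)\|u\|_q^2\le Q_\Sigma(u)+C\|u\|_2^2.
\end{equation}
Let $u_k\ge0$ be minimizing with $\|u_k\|_q=1$, and fix $p\in(2,q)$. By \eqref{hardy}, $(u_k)$ is bounded in $H^s(\R^N)$. If $u_k\to0$ in $L^p$, then $\|(u_k-1)_+\|_2\to0$ and $\|\min\{u_k,1\}\|_q\to0$. Applying \eqref{locslab} to $(u_k-1)_+$ would then give $S(\R^N_+)\le S(\Sigma)$, which is false. Now, with $D$ running over the $1$-cubes,
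\[
\|u_k\|_p^p\le\sup_D\|u_k\|_{L^p(D)}^{p-2}\sum_D\|u_k\|^2_{L^p(D)}\le C\sup_D\|u_k\|_{L^p(D)}^{p-2}.
\]
So after translations parallel to $\Sigma$, a subsequence has a nonzero weak limit $U$. By Lemma \ref{cpt}(i), $U$ is a minimizer, and $U\in L^2$ by \eqref{hardy}.

Since $2s>1$, we have $\sup_{x\in\Sigma}\int_\Sigma|x-y|^{2-N-2s}dy<\infty$. The integrand of $\cR(R)$ vanishes on $B_R\times B_R$. Hence the Schur test gives
\begin{equation}\label{schur}
\cR(R)\le CR^{-2}\|U\|_{L^2(\Sigma\setminus B_R)}.
\end{equation}
For $\zeta=1-\zeta_R$, the identity in \eqref{gs} yields $Q_\Sigma(\zeta U)\le\|U\|^{q-2}_{L^q(\Sigma\setminus B_R)}Q_\Sigma(\zeta U)+\cR(R)$. For large $R$, \eqref{hardy} and \eqref{schur} then show that $\|U\|^2_{L^2(\Sigma\setminus B_{2R})}\le CQ_\Sigma(\zeta U)\le CR^{-2}$. Inserting this into \eqref{schur}, we get $\cR(R)\le CR^{-3}$.

The set $\Sigma'=\Sigma\cap\{x_2>-3R\}$ is a translate of $\Sigma_+$, and $|(\Sigma\setminus\Sigma')\cap B_{5R}|\ge cR^{N-1}$. By \eqref{change} and \eqref{gs},
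\[
Q_{\Sigma'}(\zeta_RU)\le S(\Sigma)\|\zeta_RU\|_q^2+CR^{-3}-cR^{-1-2s}.
\]
As $1+2s<3$, the lemma follows by taking $R$ large.
\end{proof}

Write $x=(x_1,y)$ and $d(y)=1-|x_2|-\dots-|x_{N-1}|-|x_N-1|$. For $\eta>0$, consider the thin convex polytope $P_\eta=\{|x_1|<\eta\,d(y)\}$.

\begin{lemma}\label{lens}
We have $\liminf_{\eta\to0}S(P_\eta)\ge S(\Sigma)$.
\end{lemma}

\begin{proof}
Fix a small $\theta>0$. On $\{d>0\}$, the function $d$ is a constant multiple of the distance to the boundary of that set. A Whitney covering therefore provides points $y_i$ and a locally finite family of smooth functions $\chi_i(y)$ with the following properties. Each $\chi_i$ is supported in $\{|y-y_i|\le\theta d(y_i)\}$, and on $\{d>0\}$ we have $\sum\chi_i^2=1$ and $\sum|\nabla\chi_i|^2\le C_\theta d^{-2}$. Then
\[
\sum_i(\chi_i(y)-\chi_i(\tilde y))^2\le C_\theta\min\{1,|y-\tilde y|^2d(y)^{-2}\},
\]
so $V\le C_\theta d^{-2s}$ in \eqref{ims}.

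For small $\eta$, the map $(x_1,y)\mapsto(x_1d(y_i)/d(y),y)$ is $(1+C\theta+C\eta)$-bi-Lipschitz from $P_\eta\cap\{|y-y_i|<2\theta d(y_i)\}$ onto the corresponding part of the slab $\{|x_1|<\eta d(y_i)\}$. For $u\in C_c^{0,1}(P_\eta)$, \eqref{change} and \eqref{bl} give
\[
S(\Sigma)\|\chi_iu\|_q^2\le(1+C\theta+C\eta)Q_{P_\eta}(\chi_iu)+C_\theta\int\chi_i^2u^2d^{-2s}\,dx.
\]
Since $\delta_{P_\eta}\le\eta d$, \eqref{hardy} gives $\int u^2d^{-2s}\le C\eta^{2s}Q_{P_\eta}(u)$. Summing over $i$ and using \eqref{ims}, we obtain
\[
S(\Sigma)\le(1+C\theta+C\eta+C_\theta\eta^{2s})S(P_\eta).
\]
We let $\eta\to0$ and then $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Consider the convex piecewise linear functions
\[
\psi_0(x')=|x_1|/\eta+|x_2|+\dots+|x_{N-1}|,\qquad\psi_1(x')=\tfrac12\max\{|x_1|/\eta,\,x_2\}.
\]
Then $P_\eta$ agrees with $\Gamma_{\psi_0}$ near $0$, and $\psi_1<\psi_0$ off the origin. With $z=e_2+\frac12e_N$, we have, as $\eta\to0$,
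\[
(\Gamma_{\psi_1}-z)/\eta=\{|x_1|<1+2\eta x_N,\ x_2<2x_N\}\to\{|x_1|<1,\ x_2<2x_N\}.
\]
The limit is a rotation of $\Sigma_+$. By \eqref{usc} and Lemmas \ref{slab} and \ref{lens}, $S(\Gamma_{\psi_1})<S(P_\eta)$ for small $\eta$. Proposition \ref{glue} with $\O_0=P_\eta$ provides the required set.
\end{proof}

\section{appendix}

We prove here the estimate used in Lemma \ref{light}. It rests on Morrey's inequality on an interval, with a constant of order $\e^{-1}$; see \cite{BPrS} for the asymptotics of the fractional Morrey constant on the whole space. For $J\subset\R$ put
\[
[f]_J^2=\int_J\int_J\frac{(f(t)-f(t'))^2}{|t-t'|^{1+2s}}\,dt\,dt'.
\]

\begin{lemma}\label{1d}
There is an absolute constant $C$ such that for every open set $J\subset\R$, every $f\in C_c(J)$ and every $h>0$,
\[
\int_\R(f(t+h)-f(t))^2\,dt\le C\e^{-1}h^{2s}[f]_J^2.
\]
\end{lemma}

\begin{proof}
First let $g$ be continuous on $[0,h]$. For $j\ge0$, let $g_j$ be its mean over $T_j=(2^{-j-1}h,2^{-j}h)$, and let $b_j$ be the contribution of $T_j\times T_{j+1}$ to $[g]^2_{(0,h)}$. By Jensen's inequality, $(g_j-g_{j+1})^2\le8(2^{-j}h)^\e b_j$. The Cauchy--Schwarz inequality then gives
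\[
(g(0)-g_0)^2\le8h^\e\sum_j2^{-j\e}\sum_jb_j\le C\e^{-1}h^\e[g]^2_{(0,h)}.
\]
By symmetry, the same bound holds for the squared difference between $g(h)$ and the mean $\bar g$ of $g$ over $(0,h/2)$. Also $(g_0-\bar g)^2\le4h^\e[g]^2_{(0,h)}$. Hence
\begin{equation}\label{morrey}
(g(h)-g(0))^2\le C\e^{-1}h^\e[g]^2_{(0,h)}.
\end{equation}

We deduce that for every $t\in\R$,
\[
(f(t+h)-f(t))^2\le C\e^{-1}h^\e[f]^2_{J\cap(t,t+h)}.
\]
If $(t,t+h)\subset J$, this is \eqref{morrey}. Otherwise, consider an endpoint at which $f\ne0$. It is joined to a zero of $f$ by an interval contained in $J\cap(t,t+h)$, and we apply \eqref{morrey} on that interval. Finally we integrate in $t$. Any given pair of points belongs to $(t,t+h)$ only for $t$ in a set of measure at most $h$, and the lemma follows.
\end{proof}

\end{document}
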